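# The capacity of heating and noncoherent fading channels to within a universal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vector channels in which the noise variance at each output is an affine function of the input powers. This class contains the "channels that heat up" of Koch, Lapidoth and Sotiriadis, noncoherent multipath fading channels, and all noncoherent fast-fading MIMO channels with independent Ricean gains. We determine the capacity of every such channel to within an absolute constant per input and output, uniformly in the gains, the variance profile, the dimensions and the SNR. The formula is a power-allocation problem. Its objective is the usual log-determinant plus a sum of double logarithms of the eigenvalues of a graph Laplacian.

As consequences we obtain a necessary and sufficient condition for bounded capacity, a universal bound on the benefit of feedback, and sharp high-SNR growth laws. For example, a multipath channel with finitely many paths, at least two, has capacity $\log\log P-\log\log\log P+O(1)$.

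## 1. Introduction

Logarithms are natural. The ambient noise has variance 1, so the average power $P$ is also the SNR. We study three models.

* **Heating** [1]. The real output is $Y_k=x_k+\big(1+\sum_{j<k}\alpha_{k-j}x_j^2\big)^{1/2}U_k$, with $\alpha_\ell\ge0$.
* **Multipath fading** [2]. The complex output is $Y_k=\sum_{j\le k}H_k^{(k-j)}x_j+Z_k$. The paths $H^{(\ell)}$ are independent zero-mean stationary processes of variance $\alpha_\ell$, with $\alpha_0>0$.
* **Fast-fading MIMO** [3, 4]. The output is $Y=Hx+Z$, where $H$ has independent Gaussian entries of arbitrary means and variances.

In the fading models, $Z$ is white Gaussian noise and neither terminal knows the fading realization.

### Previous results

For the heating channel, Koch, Lapidoth and Sotiriadis [1] found the capacity per unit cost. They proved that capacity is bounded in $P$ if $\liminf\alpha_{\ell+1}/\alpha_\ell>0$, and unbounded if $\ell^{-1}\log(1/\alpha_\ell)\to\infty$. They pointed out the difficulty of finding a condition that is both necessary and sufficient.

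Koch and Lapidoth [2] proved the same two conditions for multipath fading. For finitely many paths they showed that $C\sim\log\log P$ and $C\le\log\log P+O(1)$.

For a fixed regular MIMO fading law, Lapidoth and Moser [3] proved $C=\log\log P+O(1)$. Lapidoth [4] allowed some links to be absent and found the coefficient of $\log\log P$. In both results the remainder depends on the fading law. For Rayleigh links of arbitrary strengths, Sebastian and Diggavi [5] showed that the generalized degrees of freedom are zero.

To my knowledge, no approximation of capacity that is uniform in the channel parameters was known for any of the three models. Uniformity in the dimension is what is needed to treat channels with memory.

### This paper

We prove one constant-gap formula, in the spirit of [7, 8], that covers all three models. The constant is absolute, but we do not compute it and the proof does not make it small. The result is therefore informative when the rate per dimension is large, and it does not give exact capacities.

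## 2. Results

Let $\mathbb F=\mathbb R$ and $\beta=1/2$, or $\mathbb F=\mathbb C$ and $\beta=1$. Fix $B\in\mathbb F^{m\times n}$ and $A\in[0,\infty)^{m\times n}$, and put $N=m+n$. Define

$$t_k(p)=1+\sum_jA_{kj}p_j,\qquad t_k[x]=t_k(|x_1|^2,\dots,|x_n|^2).$$

The channel is

$$Y_k=(Bx)_k+\sqrt{t_k[x]}\;U_k,\qquad k=1,\dots,m. \tag{1}$$

We call the indices $k$ *receivers* and the indices $j$ *transmitters*. There is one encoder and one decoder.

The main case is *Gaussian noise*, in which the $U_k$ are independent standard Gaussians over $\mathbb F$. Each has entropy $h_0=\beta\log(\pi e/\beta)$. In this case (1) is the MIMO channel whose gain $H_{kj}$ has mean $B_{kj}$ and variance $A_{kj}$.

More generally, call the noise *$\kappa$-regular* if, given any $x$, we have $\mathbb E|U_k|^2=1$ for all $k$ and $h(U)\ge m(h_0-\kappa)$. The law of $U$ may depend on $x$.

For a power allocation $p\in(0,\infty)^n$, define

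$$\pi_{kj}=\frac{A_{kj}p_j}{t_k(p)},\qquad c_j=\frac{p_j}{P}+\sum_k\pi_{kj},\qquad L_{kk'}=\mathbf 1_{k=k'}-\sum_j\frac{\pi_{kj}\pi_{k'j}}{c_j}.$$

The matrix $L$ is positive definite (Section 3). Let $\lambda_1,\dots,\lambda_m$ be its eigenvalues, and write

$$f(x)=\log\big(1+\log(1+x)\big).$$

Set

$$\Phi(p)=\beta\log\det\big(\mathrm{Id}+\operatorname{diag}(t(p))^{-1}B\operatorname{diag}(p)B^*\big),\qquad \Lambda(p)=\sum_{i=1}^m f(1/\lambda_i),$$

$$\boxed{\,F=\sup_{p>0,\ \sum_jp_j\le nP}\big\{\Phi(p)+\Lambda(p)\big\}.\,}$$

**Theorem 1.** There is an absolute constant $c$ such that, for all $m,n,A,B,P$ and all $\kappa$-regular noise,

$$\Big|\sup_{\mathbb E\|X\|^2\le nP}I(X;Y)-F\Big|\le c(m+n)+\kappa m .$$

The term $\Phi$ is Telatar's formula [6], with the signal-dependent noise treated as fixed. The term $\Lambda$ counts information carried by the noise levels. Roughly, a small eigenvalue $\lambda$ indicates a group of receivers whose common log-variance can be moved over a range of about $\log(1/\lambda)$ without disturbing the others.

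### Channels with memory

At blocklength $n$, the heating channel is (1) with $m=n$, $B=\mathrm{Id}$ and $A_{kj}=\alpha_{k-j}\mathbf 1_{j<k}$. The multipath channel is (1) with $B=0$ and $A_{kj}=\alpha_{k-j}\mathbf 1_{j\le k}$. In either case let $F_n$ be the value of $F$, and put

$$\mathcal F(P)=\liminf_{n\to\infty}F_n/n .$$

For the heating channel, let $U$ be stationary and ergodic, independent of the message, with zero mean, unit variance and entropy rate $h_0-\kappa>-\infty$. This includes all the noises allowed in [1]. Let $C$ and $C_{\rm FB}$ be the operational capacities without and with feedback.

For the multipath channel, let $C_{\rm mp}=\liminf n^{-1}\sup I(X_1^n;Y_1^n)$, as in [2]. We assume that

$$\kappa=\sup_{\ell:\,\alpha_\ell>0}\big(\log(\pi e\alpha_\ell)-h^{(\ell)}\big)<\infty,$$

where $h^{(\ell)}$ is the entropy rate of path $\ell$. The hypotheses of [2] imply this.

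**Theorem 2.** There is an absolute constant $c$ such that, for every profile $(\alpha_\ell)$ and every $P$,

$$\mathcal F-c-\kappa\le C\le C_{\rm FB}\le\mathcal F+c+\kappa .$$

The same bounds hold for $C_{\rm mp}$, with its own $\mathcal F$.

In particular, each of these capacities is bounded in $P$ **if and only if** $\sup_P\mathcal F(P)<\infty$. Feedback increases the capacity of a Gaussian heating channel by at most an absolute constant.

For a general profile, $\mathcal F$ is a limit of deterministic, nonconvex optimization problems. It can be evaluated in the cases of main interest.

**Theorem 3.** The statements about $C$ below also hold for $C_{\rm FB}$. In (a) the error depends only on $\kappa$. In (b)–(d) it may also depend on the profile and on $\eta$.

**(a) Geometric cooling.** Let $\alpha_\ell=a\rho^\ell$ with $0<a\le1$ and $0<\rho<1$, and let $\bar\alpha=\sum_{\ell\ge1}\alpha_\ell$. Uniformly in $a,\rho,P$,

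$$C=\tfrac12\log\Big(1+\frac P{1+\bar\alpha P}\Big)+f\big(\min\{1/\rho,\ \bar\alpha P\}\big)+O(1).$$

**(b) Monotone profiles.** Let $\alpha$ be nonincreasing, with $\sum_\ell\alpha_\ell^{1-\eta}<\infty$ for some $\eta\in(0,1)$. Put

$$\Gamma=\max_{\ell\ge1}\frac1\ell\log\Big(1+\frac P{1+\alpha_\ell P}\Big).$$

Then

$$\tfrac\eta2\Gamma-O(1)\le C\le\tfrac12\Gamma+\log(1+\Gamma)+O(1),$$

$$\log(3+\Gamma)-\log\log(3+\Gamma)-O(1)\le C_{\rm mp}\le\log(3+\Gamma)+O(1).$$

Hence each capacity is bounded if and only if $\inf_{\ell\ge1}\alpha_\ell^{1/\ell}>0$.

**(c) Finitely many paths.** If the number of paths is finite and at least two, then as $P\to\infty$,

$$C_{\rm mp}=\log\log P-\log\log\log P+O(1).$$

**(d) Finite thermal memory.** Let $D=\{\ell\ge1:\alpha_\ell>0\}$ be finite and nonempty. Let $\mu_n$ be the largest size of a subset of $\{1,\dots,n\}$ with no difference in $D$, and let $\mu(D)=\lim\mu_n/n$. Then as $P\to\infty$,

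$$C=\tfrac12\mu(D)\log P+O(\log\log P).$$

For the profiles $\alpha_\ell=\exp(-\ell^s)$ with $s>1$, which appear as examples in [1, 2], part (b) applies with every $\eta<1$. It gives

$$C\sim\tfrac12(\log P)^{1-1/s},\qquad C_{\rm mp}\sim(1-1/s)\log\log P.$$

Part (c) shows that the fading number $\lim(C_{\rm mp}-\log\log P)$ is $-\infty$ as soon as there is a second path. Computing $\mu(D)$ is Motzkin's missing-differences problem [15], so by (d) any capacity formula for arbitrary profiles must encode that problem.

The lower bounds in (b) and (c) use the signalling patterns of [1, 2] with optimized parameters. The new content of those parts is the converses.

## 3. An electrical network

Replacing $(A,B,p)$ by $(PA,\sqrt P B,p/P)$, we assume $P=1$ in Sections 3–6. In those sections all implied constants are absolute, and $a\lesssim b$ means $a\le e^{O(N)}b$.

Fix $p>0$ with $\sum p_j\le n$, and write $t_k=t_k(p)$. Form a network whose vertices are the receivers, the transmitters and a ground vertex $o$. Its conductances are

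$$c_{kj}=\pi_{kj},\qquad c_{ko}=1/t_k,\qquad c_{jo}=p_j .$$

The total conductance is 1 at each receiver and $c_j$ at transmitter $j$. The sum over all edges is at most $N$.

Let $R(a,b)$ denote effective resistance. We use the following standard facts [11, Chapters 2 and 4].

1. $R$ is a metric, and $R(a,b)\le1/c_{ab}$. Hence $d=\log(1+R)$ is a metric. Note that $f(R)=\log(1+d)$.

2. In a connected network, choose a spanning tree with probability proportional to the product of its conductances. It contains an edge $e$ with probability $c_eR_e$ (Kirchhoff). Thus $\sum_ec_eR_e$ is the number of vertices minus one (Foster).

3. Eliminating the transmitters by a Schur complement gives a *reduced network* on $K=\{\text{receivers}\}\cup\{o\}$. It has the same effective resistances, and its conductances are
$$w_{ab}=c_{ab}+\sum_jc_{aj}c_{bj}/c_j .$$

The grounded Laplacian of the reduced network is $L$. For $e=\{a,b\}\subset K$, let $\partial_e\in\mathbb R^m$ be the difference of the coordinate vectors of $a$ and $b$, where the vector of $o$ is zero. Then

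$$L=\sum_ew_e\partial_e\partial_e^{\mathsf T},\qquad R_e=\partial_e^{\mathsf T}L^{-1}\partial_e .$$

In particular $L\succeq\operatorname{diag}(1/t_k)$, so

$$0\le\Lambda(p)\le\sum_kf(t_k). \tag{2}$$

The function $f$ is increasing and concave. Since $xf'(x)\le1$, we have $f(y)-f(x)\le\log(y/x)$ for $y\ge x>0$.

The function $g(\lambda)=f(1/\lambda)$ is decreasing and convex. Indeed, $e^{g(\lambda)}=1+\int_0^1(\lambda+s)^{-1}ds$, and sums and integrals of log-convex functions are log-convex.

**Lemma 4.**

(i) For every spanning tree $\mathcal T$ of the complete graph on $K$, we have $\Lambda\le\sum_{e\in\mathcal T}f(R_e)+m$.

(ii) $\sum_ew_eR_ef(R_e)\le\Lambda+m$.

*Proof.* (i) Let $E$ be the square matrix with rows $\partial_e^{\mathsf T}$, $e\in\mathcal T$, and let $H=E^{\mathsf T}E$. Then $\det H=1$ and $\operatorname{tr}H\le2m$. Obtain $H'$ from $H$ by replacing each eigenvalue $h$ by $\min(h,1)$. Then

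$$-\log\det H'=\sum_{h>1}\log h\le \operatorname{tr}H/e\le m.$$

Put $M=L^{-1/2}H'L^{-1/2}$. Since $M\preceq L^{-1}$, comparing ordered eigenvalues gives

$$\Lambda-\operatorname{tr}f(M)\le\log\det L^{-1}-\log\det M\le m.$$

Also $M\preceq L^{-1/2}HL^{-1/2}$. The latter matrix has the same spectrum as $EL^{-1}E^{\mathsf T}$, whose diagonal entries are the $R_e$. Monotonicity and concavity of $f$ now give $\operatorname{tr}f(M)\le\sum_{e\in\mathcal T}f(R_e)$.

(ii) The unit vectors $z_e=L^{-1/2}\partial_e/\sqrt{R_e}$ satisfy $\sum_ew_eR_ez_ez_e^{\mathsf T}=\mathrm{Id}$ and $z_e^{\mathsf T}Lz_e\le2/R_e$. By Jensen's inequality,

$$f(R_e)-\log2\le f(R_e/2)\le g(z_e^{\mathsf T}Lz_e)\le z_e^{\mathsf T}g(L)z_e .$$

Multiply by $w_eR_e$ and sum, using $\sum_e w_eR_e=m$. ∎

The next two lemmas show that $\Lambda$ measures the number of admissible perturbations of the log-powers. The relation between Lipschitz functions and minimum spanning trees in the first is akin to one used by Feige [9].

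Let $\mathcal L$ be the set of integer-valued functions $\delta$ on all vertices such that

$$\delta_o=0,\qquad|\delta_a-\delta_b|\le1+d(a,b)\quad\text{for all }a,b .$$

This set is finite. It is closed under negation and under pointwise minimum.

**Lemma 5.** The elements of $\mathcal L$ have at least $e^{\Lambda-3m}$ distinct restrictions to the receivers.

*Proof.* For each integer $s\ge0$, join $a,b\in K$ when $d(a,b)<2^{s+2}$. Call the resulting components the *$s$-clusters*. At each level $s$, label the cluster containing $o$ by 0, and label every other cluster by $+1$ or $-1$ arbitrarily. Put

$$\delta_a=\sum_{s\ge0}2^s\cdot(\text{label of the $s$-cluster of }a).$$

The nonzero terms form an initial segment of the levels, and a sum $\sum_{s\le s_0}\pm2^s$ determines its signs. So different labellings give different functions.

If $s$ is the last level separating $a$ from $b$, then $|\delta_a-\delta_b|<2^{s+2}\le d(a,b)$. If no level separates them, then $\delta_a=\delta_b$. Thus $\delta$ is 1-Lipschitz on $K$. Its extension $\delta_j=\lfloor\min_{a\in K}(\delta_a+d(a,j))\rfloor$ belongs to $\mathcal L$.

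Let $\mathcal T$ be a minimum spanning tree of $(K,d)$. By Kruskal's algorithm, the number of $s$-clusters avoiding $o$ equals the number of edges of $\mathcal T$ with $d_e\ge2^{s+2}$. An edge $e$ is counted for at least $\log_2((1+d_e)/5)$ values of $s$. The number of labellings is therefore at least

$$5^{-m}\prod_{e\in\mathcal T}(1+d_e)\ge e^{\Lambda-3m},$$

by Lemma 4(i). ∎

We will use the elementary bound $H(Z)\le\log(1+\mathbb E|Z|)+O(1)$ for integer-valued $Z$.

**Lemma 6.** Let $\delta$ be a bounded random real function on the vertices, with $\delta_o=0$ and $\mathbb E\delta=0$. Suppose that

$$\mathbb E\Big[\sum_{k,j}c_{kj}e^{\delta_j-\delta_k}+\sum_kc_{ko}e^{-\delta_k}+\sum_jc_{jo}e^{\delta_j}\Big]=O(N). \tag{3}$$

For any constants $y_k$, the vector $W=(\lfloor y_k+\delta_k\rfloor)_{k\le m}$ satisfies $H(W)\le\Lambda+O(N)$.

*Proof.* Let $\sigma(a,b)=\mathbb E|\delta_a-\delta_b|$, which satisfies the triangle inequality. A centered variable $\xi$ has $\mathbb E|\xi|=2\mathbb E\xi^+\le2\log(1+\mathbb Ee^\xi)$. So (3) gives $\sum_ec_ee^{\sigma_e/2}=O(N)$. By the triangle and Cauchy–Schwarz inequalities,

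$$\sum_ew_ee^{\sigma_e/4}\le\sum_kc_{ko}e^{\sigma(k,o)/4}+\sum_j\frac1{c_j}\Big(\sum_{a\in K}c_{aj}e^{\sigma(a,j)/4}\Big)^2\le\sum_ec_ee^{\sigma_e/2}=O(N).$$

Put $W_o=0$. The increments of $W$ along any spanning tree of $K$ determine $W$. The increment along $e$ has entropy at most $\log(1+\sigma_e)+O(1)$. Averaging over the random spanning tree of the reduced network gives

$$H(W)\le\sum_ew_eR_e\log(1+\sigma_e)+O(m).$$

Write $s_e=e^{\sigma_e/4}/R_e$. Then $1+\sigma_e\le4(1+\log(1+R_e))(1+s_e)$, so

$$\log(1+\sigma_e)\le f(R_e)+s_e+\log4 .$$

We showed above that $\sum_ew_eR_es_e=O(N)$. Lemma 4(ii) completes the proof. ∎

## 4. Achievability

Let $Q(y|x)$ be the transition density of (1) with Gaussian noise. Let $b(x,x')=\int\sqrt{Q(y|x)Q(y|x')}\,dy$ be its Bhattacharyya coefficient. With $s_k=t_k[x]$ and $s_k'=t_k[x']$,

$$b(x,x')=\prod_k\left(\frac{2\sqrt{s_ks'_k}}{s_k+s'_k}\right)^{\beta}\exp\left(-\frac{\beta\,|(B(x-x'))_k|^2}{2(s_k+s_k')}\right). \tag{4}$$

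**Proposition 7.** There is an input law supported on $\|x\|^2\le n$ such that two independent samples satisfy $\mathbb E\,b(X,X')\lesssim e^{-F}$.

*Proof.* Choose $p$ with $\Phi(p)+\Lambda(p)\ge F-1$. By Cauchy–Binet,

$$e^{\Phi(p)/\beta}=\sum_{|I|=|J|}|\det B_{IJ}|^2\,\frac{\prod_{j\in J}p_j}{\prod_{k\in I}t_k}. \tag{5}$$

There are at most $2^N$ terms, including the empty one. Fix $(I,J)$ giving the largest term, and call that term $\Delta$.

**Step 1: an input for each $\delta\in\mathcal L$.** Let $X^\delta$ have independent coordinates, with $X_j^\delta$ uniform on

$$\{x\in\mathbb F:\ p_je^{\delta_j}/12\le|x|^2\le p_je^{\delta_j}/6\}.$$

Since $R(j,o)\le1/p_j$, we have $p_je^{\delta_j}\le e(1+p_j)$. Hence $\|X^\delta\|^2\le n$.

Put $\gamma_k=e\sum_ac_{ka}(1+R(k,a))$. Foster's identity gives $\sum_k\gamma_k=O(N)$, so $\prod_k\gamma_k\lesssim1$.

Both sums $\sum_ac_{ka}e^{\pm(\delta_a-\delta_k)}$ are at most $\gamma_k$. Their product is at least 1, by Cauchy–Schwarz. Therefore

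$$\frac{t_ke^{\delta_k}}{12\gamma_k}\le t_k[X^\delta]\le\gamma_kt_ke^{\delta_k}. \tag{6}$$

**Step 2: a pairwise bound.** Let $X^\delta$ and $X^{\delta'}$ be drawn independently. By (6), the product of the first factors in (4) is

$$\lesssim\exp\Big(-\frac\beta2\sum_k|\delta_k-\delta'_k|\Big).$$

Among the exponential factors, keep only those with $k\in I$. In them use $s_k+s_k'\le2\gamma_kt_ke^{\max(\delta_k,\delta_k')}$.

The density of $X^\delta_j-X_j^{\delta'}$ is at most a constant times $(p_je^{\max(\delta_j,\delta'_j)})^{-\beta}$. Conditional on the coordinates outside $J$, the density of $(B(X^\delta-X^{\delta'}))_I$ is thus

$$\lesssim|\det B_{IJ}|^{-2\beta}\prod_{j\in J}\big(p_je^{\max(\delta_j,\delta_j')}\big)^{-\beta}.$$

Integrating the exponential factors against this bound gives

$$\mathbb E\,b(X^\delta,X^{\delta'})\lesssim\Delta^{-\beta}\exp\Big(\beta\sum_{k\in I}\max(\delta_k,\delta_k')-\beta\sum_{j\in J}\max(\delta_j,\delta'_j)-\frac\beta2\sum_k|\delta_k-\delta_k'|\Big).$$

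Let $S$ consist of the transmitters in $J$ and the receivers outside $I$. Define

$$\omega(\delta)=\exp\Big(\beta\sum_{j\in J}\delta_j-\beta\sum_{k\in I}\delta_k\Big).$$

Using $2\max(x,y)=x+y+|x-y|$, the bound becomes

$$\mathbb E\,b(X^\delta,X^{\delta'})\lesssim\frac{\Delta^{-\beta}}{\sqrt{\omega(\delta)\omega(\delta')}}\exp\Big(-\frac\beta2\sum_{a\in S}|\delta_a-\delta_a'|\Big). \tag{7}$$

**Step 3: mixing over $\delta$.** Among the elements of $\mathcal L$ with a given restriction to $S$, there is a pointwise least one. Let $\mathcal L_0$ be the set of these least elements, and let $Z=\sum_{\delta\in\mathcal L_0}\omega(\delta)$.

Choose $\delta\in\mathcal L_0$ with probability $\omega(\delta)/Z$, and send $X^\delta$. Distinct elements of $\mathcal L_0$ have distinct integer restrictions to $S$. So for each $\delta$, the sum over $\delta'$ of the exponential in (7) is $\lesssim1$. Using $\sqrt{\omega\omega'}\le(\omega+\omega')/2$, we obtain

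$$\mathbb E\,b(X,X')\lesssim\Delta^{-\beta}/Z .$$

It remains to bound $Z$ from below. Let $\mathcal L_1$ be the set of restrictions of elements of $\mathcal L$ to $S\cup I$. The weight $\omega$ is well defined on $\mathcal L_1$.

Every element of $\mathcal L_1$ is obtained from the restriction of an element of $\mathcal L_0$ by increasing coordinates in $I$. Each unit increase multiplies $\omega$ by $e^{-\beta}$. Hence

$$(1-e^{-\beta})^{-m}Z\ge\sum_{\delta\in\mathcal L_1}\omega(\delta)=\sum_{\delta\in\mathcal L_1}\frac{\omega(\delta)+\omega(-\delta)}2\ge|\mathcal L_1|\ge e^{\Lambda(p)-3m}.$$

The last step is Lemma 5, since $S\cup I$ contains every receiver. Thus $\mathbb E\,b(X,X')\lesssim e^{-\Phi(p)-\Lambda(p)}$. ∎

## 5. The converse

The functions $v_k(u)=\log t_k(e^{u_1},\dots,e^{u_n})$ are convex and nondecreasing on $\mathbb R^n$. We first show that exponentially many affine maps suffice to approximate $v=(v_1,\dots,v_m)$ on all of $\mathbb R^n$, whatever $A$ is. This is a smooth analogue of the decomposition into types in tropical convexity [10].

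**Lemma 8.** There is a family of $e^{O(N)}$ affine maps $\varphi:\mathbb R^n\to\mathbb R^m$, each satisfying $\varphi\le v$ everywhere, such that for every $u$ some member satisfies

$$\sum_k e^{v_k(u)-\varphi_k(u)}=O(N).$$

*Proof.* We use the following form of the Fenchel sum rule [12, Theorem 16.4]. If an affine function $\psi$ lies below a finite sum of finite convex functions $v_k$ on $\mathbb R^n$, then there are affine functions $\varphi_k\le v_k$ with $\sum_k\varphi_k\ge\psi$.

Given $u$, we choose the coordinates of $\varphi$ in stages. Let $S$ be the set of receivers not yet treated. Put

$$x=|S|/N,\qquad M=\lceil x^{-3/4}\rceil,\qquad\nu=M|S|\in[Nx^{1/4},2Nx^{1/4}].$$

The polynomial $\prod_{k\in S}t_k(p)^M$ has nonnegative coefficients and degree at most $\nu$. Its number of terms is at most

$$\binom{n+\nu}{\nu}\le(2ex^{-1/4})^\nu .$$

The logarithm of each nonzero term, divided by $M$, is an affine function of $\log p$ lying below $\sum_{k\in S}v_k$. For every $S$ and every term, fix in advance functions $(\varphi_k)_{k\in S}$ given by the sum rule.

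Choose the largest term at $p=e^u$. Its functions satisfy

$$\sum_{k\in S}\big(v_k(u)-\varphi_k(u)\big)\le|S|\log(2ex^{-1/4}).$$

The summands are nonnegative. So at least half of the $k\in S$ have $e^{v_k(u)-\varphi_k(u)}\le4e^2x^{-1/2}$. Keep $\varphi_k$ for these $k$, and remove them from $S$. Their total contribution to the sum in the lemma is at most $4e^2Nx^{1/2}$.

A stage is specified by the chosen term and the removed subset. The logarithm of the number of possibilities is at most

$$2Nx^{1/4}\log(2ex^{-1/4})+Nx\log2=O(Nx^{1/5}).$$

At stage $i=0,1,\dots$ we have $x\le2^{-i}$. Both bounds therefore sum to $O(N)$ over the stages. ∎

The next proposition allows any dependence between the input and the noise. It therefore also covers feedback.

**Proposition 9.** Let $(X,U)$ have any joint law with $\mathbb E\|X\|^2\le n$ and $\mathbb E\|U\|^2\le m$. Then the output of (1) satisfies

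$$h(Y)\le\beta\sum_k\mathbb E\log t_k[X]+F+O(N).$$

*Proof.* **Step 1: regularizing the powers.** Fix $\varepsilon\in(0,1]$ with $\varepsilon\sum_jA_{kj}\le1$ for all $k$. Put

$$r=\max(1,\|X\|^2/n),\qquad q_j=\max(|X_j|^2/r,\ \varepsilon).$$

Then $\mathbb Er\le2$, $\sum_jq_j\le2n$, and $t_k(q)/2\le t_k[X]\le r\,t_k(q)$.

Order the family of Lemma 8. Let $\varphi$ be its first member that works for $u=\log q$, and put $z=\varphi(\log q)$. Thus

$$e^{z_k}\le t_k(q),\qquad\sum_kt_k(q)e^{-z_k}=O(N). \tag{8}$$

Define

$$W_k=\lfloor z_k\rfloor,\qquad V_k=\lceil\log t_k[X]\rceil,\qquad\hat p_j=\Big(1+\sum_kA_{kj}e^{-W_k}\Big)^{-1},\qquad q_j'=\max(q_j,\hat p_j).$$

We have $\sum_{k,j}A_{kj}\hat p_je^{-z_k}\le n$. Together with (8), this gives

$$\sum_j\frac{q_j}{\hat p_j}=O(N),\qquad\sum_jq_j'\le3n,\qquad\sum_kt_k(q')e^{-z_k}=O(N). \tag{9}$$

Also $|V_k-W_k|\le2+\log(2r)+t_k(q)e^{-z_k}$. Hence $H(V|W)=O(N)$.

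**Step 2: the output entropy given $(V,W)$.** Write $Y=G\xi$, where

$$G=\big[\,B\operatorname{diag}(\hat p)^{1/2}\quad\operatorname{diag}(e^V)^{1/2}\,\big],$$

and $\xi$ has coordinates $X_j/\sqrt{\hat p_j}$ and $(t_k[X]e^{-V_k})^{1/2}U_k$. Since $|X_j|^2\le rq_j$, (9) gives $\mathbb E\|\xi\|^2=O(N)$.

The matrix $G$ is a function of $(V,W)$. The vector $(GG^*)^{-1/2}Y$ has norm at most $\|\xi\|$, so its differential entropy is at most $O(N)$. It follows that

$$h(Y|V,W)\le\beta\,\mathbb E\log\det GG^*+O(N).$$

Let $(I,J)$, with $|I|=|J|$, maximize

$$\Delta=|\det B_{IJ}|^2\prod_{j\in J}q_j'\prod_{k\in I}e^{-z_k}.$$

The empty pair is allowed, so $\Delta\ge1$. Expand $\det GG^*$ by Cauchy–Binet, and use $\hat p\le q'$ and $e^{V_k}\ge e^{z_k}/2$. This gives $\det GG^*\lesssim\Delta\prod_kt_k[X]$.

The *type* $\tau=(\varphi,I,J)$ takes $e^{O(N)}$ values. Since $h(Y)\le H(V,W)+h(Y|V,W)$, we obtain

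$$h(Y)\le\beta\sum_k\mathbb E\log t_k[X]+\beta\,\mathbb E\log\Delta+H(W|\tau)+O(N). \tag{10}$$

**Step 3: one power allocation for each type.** Fix a value of $\tau$ of positive probability, and write $\mathbb E_\tau$ for conditional expectation. The variables $\log q$, $\log q'$ and $z$ are bounded. Define

$$p_j=\tfrac13\exp(\mathbb E_\tau\log q_j'),\qquad\bar z=\mathbb E_\tau z .$$

Jensen's inequality and (9) give

$$\sum_jp_j\le n,\qquad\sum_kt_k(p)e^{-\bar z_k}=O(N). \tag{11}$$

Because $\varphi$ is affine and lies below the nondecreasing function $v$,

$$\bar z_k=\varphi_k(\mathbb E_\tau\log q)\le v_k(\mathbb E_\tau\log q')\le\log(3t_k(p)). \tag{12}$$

By (11), $\sum_{k\in I}(\log t_k(p)-\bar z_k)\le O(N)$. Comparison with the $(I,J)$ term of (5) then gives

$$\beta\,\mathbb E_\tau\log\Delta\le\Phi(p)+O(N).$$

Now take the network of $p$, and put $\delta_j=\log(q_j'/(3p_j))$ and $\delta_k=z_k-\bar z_k$. These variables are centered under $\mathbb E_\tau$. The expression inside the expectation in (3) equals

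$$\sum_k\frac{e^{\bar z_k}}{t_k(p)}\,t_k(q'/3)\,e^{-z_k}+\frac13\sum_jq_j'.$$

It is $O(N)$ by (9) and (12). By Lemma 6, the entropy of $W$ given this value of $\tau$ is at most $\Lambda(p)+O(N)$.

For each type we have $\Phi(p)+\Lambda(p)\le F$. Averaging over types in (10) proves the proposition. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** For $\kappa$-regular noise,

$$h(Y|X)\ge\beta\sum_k\mathbb E\log t_k[X]+m(h_0-\kappa).$$

Proposition 9 gives the upper bound.

For the lower bound, use the input of Proposition 7, and put $\psi(x,y)=\mathbb E_{X'}\sqrt{Q(y|X')/Q(y|x)}$. The variational lower bound on mutual information, with test function $\sqrt Q$, gives $I(X;Y)\ge-\mathbb E\log\psi(X,Y)$.

For each $x$, the relative entropy of the true output law with respect to $Q(\cdot|x)$ is at most $\kappa m$. Under $Q$, the mean of $\psi$ is $\mathbb E\,b(X,X')$. The Donsker–Varadhan inequality therefore gives

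$$\mathbb E\log\psi\le\kappa m+\log\mathbb E\,b(X,X')\le\kappa m-F+O(N).\qquad∎$$

**Proof of Theorem 2.** Consider a feedback code for the heating channel, with message $M$. Given $M$, the past outputs and the past noise determine each other, and they determine $X_1^k$. The chain rule gives

$$h(Y|M)=\tfrac12\sum_k\mathbb E\log t_k[X]+h(U_1^n).$$

Since $h(U_1^n)\ge n(h_0-\kappa)$, Proposition 9 and Fano's inequality give the converse.

For achievability, combine Proposition 7 with random coding and the Bhattacharyya union bound [14]. For every rate $R_0$, this gives a code with $\lceil e^{nR_0}\rceil$ words, each satisfying the power constraint. Its error probability under Gaussian noise is at most $\exp(nR_0-F_n+O(n))$.

Use the same code and decoder for the true noise. By Barron's theorem [13], $n^{-1}$ times the log-density of the stationary ergodic sequence $U_1^n$, with respect to the i.i.d. Gaussian law, converges almost surely to the relative entropy rate $\kappa$. The true error probability is thus at most

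$$o(1)+\exp\big(n(\kappa+1)+nR_0-F_n+O(n)\big).$$

This tends to zero if $R_0<\mathcal F-c-\kappa$, for a suitable absolute $c$.

For the multipath channel, $\mathbb E(|Y_k|^2\mid X=x)=t_k[x]$. Koch and Lapidoth [2, Section 5.1 of the arXiv version] show by the entropy power inequality that

$$h(Y_k\mid Y_1^{k-1},X=x)\ge\log(\pi e\,t_k[x])-\kappa .$$

So the channel has the form (1) with $\kappa$-regular noise, and Theorem 1 applies. ∎

## 7. Evaluating the formula: proof of Theorem 3

We return to general $P$, so that $c_{jo}=p_j/P$. By Theorem 2, it suffices to estimate $\mathcal F$. We use (2) and four further tools.

**(T1)** If a spanning tree of $K$ has total $d$-length $s$, then $\Lambda\le m\log(1+s/m)+m$. This follows from Lemma 4(i) and concavity.

**(T2)** For receivers $k,k'$, we have $R(k,k')\le2/\sum_a\min(c_{ka},c_{k'a})$. To see this, keep only the parallel two-edge paths from $k$ to $k'$ and use Rayleigh monotonicity.

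**(T3)** Suppose $r$ receivers $k_i$ are matched to distinct transmitters $j_i$, with $1-\pi_{k_ij_i}\le\varepsilon$ and $p_{j_i}\le\varepsilon P$. Suppose also that $A_{kj_i}=0$ for every unmatched receiver $k$. Then $\Lambda\ge rf(1/(3\varepsilon))$.

Indeed, by the minimum-energy property of the Schur complement, $L_{k_ik_i}$ is at most the conductance leaving $\{k_i,j_i\}$. These conductances sum to at most $3r\varepsilon$. Convexity gives $\Lambda\ge\sum_ig(L_{k_ik_i})\ge rg(3\varepsilon)$.

**(T4)** Deleting transmitters and receivers increases $F$ by at most $O(N)$. This follows from Theorem 1, since deletion cannot increase capacity.

### (a) Geometric cooling

*Upper bound.* Put $y_k=p_k/t_k$ and $\gamma_k=\log(t_{k+1}/(\rho t_k))$. The recursion $t_{k+1}=1-\rho+\rho t_k+a\rho p_k$ gives

$$\gamma_k\ge\log(1+ay_k),\qquad\sum_{k\le n}\gamma_k\le n\log(1/\rho)+\log(1+nP).$$

For $a\le1$, the function $\gamma\mapsto\log(1+(e^\gamma-1)/a)$ is increasing and concave. Therefore

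$$\Phi/n\le\tfrac12\log(1+1/\bar\alpha)+o(1).$$

Also $\Phi/n\le\frac12\log(1+P)$. The smaller of these bounds is within $O(1)$ of the first term in (a).

Every conductance at receiver $k+1$ is at least $e^{-\gamma_k}$ times the corresponding conductance at receiver $k$. So $R(k,k+1)\le2e^{\gamma_k}$ by (T2). Applying (T1) to the path $o,1,\dots,n$ gives $\Lambda/n\le f(1/\rho)+O(1)$ for large $n$. By (2), we also have $\Lambda/n\le f(1+\bar\alpha P)$.

*Lower bound.* Let $s=\min(1/\rho,\bar\alpha P)$. If $s\le2$, take $p_j=P$ for all $j$ and use $\Lambda\ge0$.

If $s>2$, take $p_j=P/\sqrt s$. Then $\bar\alpha p_j\ge\sqrt s$, so $p_k/t_k\ge1/(2\bar\alpha)$. This gives the first term. Moreover $\bar\alpha\le2a\rho$, so for $k\ge2$,

$$1-\pi_{k,k-1}\le2/\sqrt s+2\rho\le4/\sqrt s .$$

Now (T3) gives $\Lambda\ge(n-1)f(\sqrt s/12)=(n-1)(f(s)-O(1))$. ∎

### (b) Monotone profiles

*Upper bounds.* Put $s_k=1+\sum_{j<k}\alpha_{k-j}p_j$. We claim that

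$$\sum_k\log(1+p_k/s_k)\le n\Gamma+2n+\log(1+nP). \tag{13}$$

Let $k_1<\dots<k_r$ be the indices with $p_k\ge s_k$. If there are none, the claim is clear. Otherwise the left side of (13) is at most

$$n\log2+\log p_{k_r}+\sum_{i<r}\log(p_{k_i}/s_{k_{i+1}}).$$

With $\ell=k_{i+1}-k_i$,

$$\frac{p_{k_i}}{s_{k_{i+1}}}\le\frac{p_{k_i}}{1+\alpha_\ell p_{k_i}}\le\max\Big(1,\frac{p_{k_i}}P\Big)\frac P{1+\alpha_\ell P}\le e^{p_{k_i}/P+\ell\Gamma}.$$

Summing the logarithms proves (13). For the heating channel, the left side of (13) is $2\Phi$.

For the multipath channel, $t_k=s_k+\alpha_0p_k$, and monotonicity gives $s_k\le t_{k-1}$. The ground and each transmitter $j<k$ contribute at least as much to $t_{k-1}$ as to $t_k$. Hence (T2) gives

$$R(k-1,k)\le\frac{2\max(t_{k-1},t_k)}{s_k}\le2\,\frac{t_{k-1}}{s_k}\,\frac{t_k}{s_k}.$$

This also holds for $k=1$, if receiver 0 means $o$ and $t_0=1$. The path $o,1,\dots,n$ therefore has $d$-length at most $2\sum_k\log(t_k/s_k)+O(n)$. By (13) and (T1), $\Lambda/n\le\log(1+\Gamma)+O(1)$ for large $n$.

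The heating network is the multipath network of the shifted profile $(\alpha_{\ell+1})_{\ell\ge0}$, together with two vertices joined only to the ground. Shifting at most doubles $\Gamma$. So the same bound on $\Lambda$ holds, and both upper bounds follow.

*Lower bounds.* For $\ell\ge1$, put

$$\bar\alpha_\ell=\sum_{i\ge\ell}\alpha_i,\qquad\gamma=-\frac1\ell\log(\bar\alpha_\ell+1/P).$$

We may assume that $\Gamma$ is large. Choose $\ell$ attaining it. Monotonicity gives $\bar\alpha_\ell\le\alpha_\ell^\eta\sum_i\alpha_i^{1-\eta}$, and hence $\gamma\ge\eta\Gamma-O(1)$.

For the heating channel, use power $P$ at the multiples of $\ell$ and let the other powers tend to zero. This gives $\mathcal F\ge\gamma/2$.

For the multipath channel, alternate bursts of $b=\ell\lceil\log\gamma\rceil$ slots with $\ell$ silent slots. Delete the silent slots using (T4). In slot $i$ of a burst, use power

$$p_i=P\varepsilon^{b+1-i},\qquad\text{where }\varepsilon=e^{-\ell\gamma/(b+1)}.$$

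Earlier slots of the same burst contribute $O(\varepsilon p_i)$ to the variance in slot $i$. Earlier bursts and the ambient noise contribute at most $1+P\bar\alpha_\ell=\varepsilon p_1$. So (T3) applies with parameter $O(\varepsilon)$. Since $\log(1/\varepsilon)\ge\gamma/(2+\log\gamma)$, we get

$$\mathcal F\ge\frac b{b+\ell}\log\frac\gamma{\log\gamma}-O(1)\ge\log\gamma-\log\log\gamma-O(1). \tag{14}$$

Finally, $\sup_P\Gamma=\sup_\ell\ell^{-1}\log(1+1/\alpha_\ell)$, which gives the boundedness criterion. ∎

### (c) Finitely many paths

Let $D$ be the set of path delays and let $T=\log P$. The proof of (14) did not use monotonicity. Taking $\ell=1+\max D$ there gives the lower bound.

For the converse, fix $p$ and take $n\ge T$. Put $u_j=\log^+p_j$ for $1\le j\le n$, and $u_j=0$ for all other integers $j$. Then $\sum_j(u_j-T)^+\le n$, and $t_k$ is within a constant factor of $\exp(\max_{\ell\in D}u_{k-\ell})$.

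For every integer $k$ at which this maximum is positive, choose a maximizing transmitter $j(k)\in k-D$. Let $\nu$ be the number of such $k$ minus the number of distinct values $j(k)$.

For $y>0$, put $E_y=\{j:u_j>y\}$. The map $j(\cdot)$ sends $E_y+D$ into $E_y$. So for all $\ell,\ell'\in D$,

$$\nu\ge|E_y+D|-|E_y|\ge|(E_y+\ell)\setminus(E_y+\ell')| .$$

Integrate over $0<y<T$, and use the trivial bound $|E_y|$ on the right side for $y\ge T$. This gives $\sum_k(u_{k-\ell}-u_{k-\ell'})^+\le T\nu+n$. Hence the oscillations

$$\theta_k=\max_{\ell\in D}u_{k-\ell}-\min_{\ell\in D}u_{k-\ell}$$

sum to $O(T\nu+n)$.

Fix $\ell<\ell'$ in $D$. We build a spanning tree by attaching each receiver $k$ as follows.

* If the minimum in $\theta_k$ is zero, join $k$ to $o$. Here $d(k,o)\le\theta_k+O(1)$.
* Otherwise $k-\ell'$ is a transmitter heard by both $k$ and the earlier receiver $k'=k-\ell'+\ell$. Join $k$ to $k'$. Here $d(k,k')\le\theta_k+\theta_{k'}+O(1)$.

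This tree has total length $O(T\nu+n)$.

Receivers with the same $j(k)$ are at distance $O(1)$ from one another. Only $O(1)$ of the indices $k$ used to define $\nu$ exceed $n$. So there is also a forest of $xn\ge\nu-O(1)$ edges, each of length $O(1)$, where $0\le x<1$.

Complete this forest to a spanning tree using edges of the first tree. Lemma 4(i) and concavity give

$$\frac\Lambda n\le(1-x)\log\Big(1+\frac{O(1+Tx)}{1-x}\Big)+O(1)\le(1-x)\log(2+Tx)+O(1).$$

If $x\le1/T$, this is $O(1)$. Otherwise it is at most $\log T+\log x-x\log T+O(1)$. Since $\log(x\log T)\le x\log T$, we conclude that

$$\Lambda/n\le\log T-\log\log T+O(1).\qquad∎$$

### (d) Finite thermal memory

By (2), $\Lambda/n=O(\log\log P)$. Using power $P$ on an optimal set, and letting the other powers tend to zero, gives $F_n\ge\frac12\mu_n\log P$.

Conversely, with $u_j$ as in (c),

$$\log(1+p_k/t_k)\le\big(u_k-\max_{\ell\in D}u_{k-\ell}\big)^++O(1).$$

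For each $y>0$, the set $\{k:u_k>y\ge\max_{\ell\in D}u_{k-\ell}\}$ has no difference in $D$. Its size is therefore at most $\mu_n$. Integrating over $y$, with the range $y>\log P$ contributing at most $n$, gives $2\Phi\le\mu_n\log P+O(n)$. ∎

### The Laplacian term cannot be dropped

Take the heating profile with $\alpha_\ell=1$ for $\ell=1$ and for all even $\ell$, and $\alpha_\ell=0$ otherwise. Telescoping separately over even and odd times gives $\Phi(p)\le\log(1+nP)$ for every $p$. So treating heat as noise gives rate zero under every power allocation.

Now keep only the odd transmitters and the even receivers. This leaves the parallel channels $Y_k=(1+x_{k-1}^2)^{1/2}U_k$. With $p_j=\sqrt P$, tools (T3) and (T4) give

$$C\ge\tfrac12\log\log P-O(1).$$

With $\alpha_1=0$ instead, this is Example 1 of [1], whose capacity is bounded. Adding heat can thus turn a bounded capacity into an unbounded one. In particular, no criterion that is monotone in the profile can characterize boundedness.
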